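\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step~#1.}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Product error bounds for the combination technique]
{Product error bounds for the sparse grid combination technique
for elliptic PDEs with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sparse grid combination technique and the multi-index Monte Carlo method
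rely on the hypothesis that mixed differences of Galerkin solutions decay like
a product of powers of the directional mesh sizes. We prove this hypothesis for
second-order elliptic partial differential equations (PDEs) with variable
coefficients on a cube of any dimension. On graded meshes, elements of degree
$p$ give order $p$ per direction in the energy norm and order $2p$ for linear
quantities of interest. This holds for all coercive operators with smooth
coefficients and all smooth data, with no assumption on the solution. On uniform
meshes, we treat multilinear elements and a class of diffusion tensors that
includes all smooth scalar ones, and we determine the critical energy-norm order
for smooth data. The proof applies the primal--dual error representation of
goal-oriented error estimation recursively, one coordinate direction at a time.
As a consequence, multi-index Monte Carlo reaches accuracy $\varepsilon$ at cost
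$O(\varepsilon^{-2})$ in every spatial dimension.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Finite element methods on full grids become expensive as the dimension grows,
especially if the PDE has to be solved for many samples of a random input.
Sparse grids~\cite{BG04} need far fewer unknowns, but their stiffness matrices
are hard to handle when the coefficients vary. The \emph{combination technique}
of Griebel, Schneider and Zenger~\cite{GSZ92} avoids these matrices. It solves
the PDE on a family of small anisotropic full grids and forms a linear
combination of the results. The same construction underlies multi-index Monte
Carlo~\cite{HNT16} and multi-index stochastic collocation~\cite{HNTT16}.

All these methods depend on one property of the discretization. For
$\ell\in\N_0^d$, let $u_\ell$ be the Galerkin solution on a tensor product mesh
of level $\ell_i$ in direction $i$, and put $u_\ell:=0$ if some $\ell_i$ is
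negative. With $|\ell|:=\ell_1+\dots+\ell_d$, the mixed differences and the
combined solution are
\begin{equation}\label{eq:surplus}
 \Delta_\ell u:=\sum_{e\in\{0,1\}^d}(-1)^{|e|}u_{\ell-e},
 \qquad
 u_n^{\rm c}:=\sum_{|\ell|\le n}\Delta_\ell u .
\end{equation}
One needs the convergence factors of the individual directions to
\emph{multiply}, so that $\Delta_\ell u$ is of size
$\prod_i2^{-r\ell_i}=2^{-r|\ell|}$. For tensor product interpolation, this is
elementary. Galerkin projections, however, are not tensor products, and for
non-commuting projections the combination technique can perform
poorly~\cite{HGC07}.

In~\cite{GSZ92}, the property is obtained from a postulated error expansion.
The expansion was proved for a finite difference discretization of the
two-dimensional Laplace equation in~\cite{BGRZ94}. For finite elements,
Pflaum~\cite{Pfl97} and Pflaum and Zhou~\cite{PZ99} proved convergence for
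second-order equations with variable coefficients in \emph{two} dimensions, and
\cite{PZ99} also covers the \emph{Poisson} equation in any dimension.
Reisinger~\cite{Rei13} derives expansions for finite difference schemes from the
regularity of semi-discrete auxiliary problems. Griebel and
Harbrecht~\cite{GH14} analyze operator equations on a product of two domains.
The complexity theorems of~\cite{HNT16,HNTT16} take product decay of the
quantity of interest as a hypothesis. To the best of our knowledge, product
decay has remained unproved for Galerkin discretizations with general variable
coefficients in dimension $d\ge3$.

There is a second obstacle. Even for the Poisson equation with smooth data, the
solution generally lacks the mixed derivatives that sparse grid estimates
require. Nitsche~\cite{Nit05} and Dauge and Stevenson~\cite{DS10} showed that
refinement towards the boundary restores the approximation order. Their results
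concern approximation from sparse spaces and do not bound the differences
in~\eqref{eq:surplus}.

This paper addresses both points for the model problem
\begin{equation}\label{eq:strong}
 -\nabla\cdot(\mathsf A\nabla u)+\mathsf b\cdot\nabla u+\mathsf c\,u=f
 \ \text{ in }(0,1)^d,\qquad u=0\ \text{ on the boundary},
\end{equation}
with a linear quantity of interest such as $G(u)=\int gu\,dx$.

\subsection{The primal--dual representation of the error}

Let $B$ be a bounded and coercive bilinear form on a Hilbert space $V$, and let
$F,G\in V'$. Define $u,z\in V$ by $B(u,\cdot)=F$ and $B(\cdot,z)=G$. If
$u_\star,z_\star$ are their Galerkin approximations from a closed subspace
$V_\star$, then
\begin{equation}\label{eq:goal}
 G(u)-G(u_\star)=B(u-u_\star,z-z_\star);
\end{equation}
see, e.g.,~\cite{BR01,GS02}. Bespalov, Praetorius, Rocchi and
Ruggeri~\cite{BPRR19} use this identity for parametric PDEs together with the
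tensor product structure of the approximation space. They estimate the primal
and the dual error by two-level contributions, each of which belongs to a single
tensor factor, and control the goal error by the product of the two estimates.

We transfer this idea from adaptivity to the analysis of~\eqref{eq:surplus}. We
choose $V$ and $V_\star$ to differ in \emph{one} coordinate direction and read
\eqref{eq:goal} as a factorization of the error operator into a primal factor, a
bounded factor, and a dual factor. Each factor is built from Galerkin solution
operators, so it can be factorized again in the next direction. Along the way,
an operator may lie on the primal side for one direction and on the dual side
for another. We therefore work in spaces with positive smoothness in some
variables and negative smoothness in others.

\subsection{Main contributions and outline of the paper}

Our central result, Theorem~\ref{thm:main}, bounds all mixed Galerkin errors in
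these spaces. It has the following consequences for every $d\ge2$.
\begin{itemize}
\item On graded meshes and for any degree $p$, all smooth coercive
problems~\eqref{eq:strong} satisfy
$\norm[H^1]{\Delta_\ell u}\lesssim2^{-p|\ell|}$ and
$|G(\Delta_\ell u)|\lesssim2^{-2p|\ell|}$. If $\mathsf A$ is diagonal and
$\mathsf b=0$, then also $\norm[L^2]{\Delta_\ell u}\lesssim2^{-(p+1)|\ell|}$
(Theorem~\ref{thm:graded}).
\item On uniform meshes with $p=1$, the first two bounds hold for a class of
diffusion problems under natural mixed regularity of the primal and dual
solutions. For arbitrary smooth data, they hold with any orders below
$\frac12+\frac1d$ and $1+\frac2d$, respectively (Theorem~\ref{thm:uniform}).
The first threshold is sharp (Proposition~\ref{prop:sharp}).
\item Multi-index Monte Carlo has complexity $O(\varepsilon^{-2})$ for these
problems (Corollary~\ref{cor:mimc}).
\end{itemize}

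Section~\ref{sec:model} introduces the problem, its full and partial
discretizations, and the function spaces. Section~\ref{sec:product} proves the
product estimate. Section~\ref{sec:appl} applies it to the combination technique
and to multi-index Monte Carlo. Section~\ref{sec:remarks} lists what remains
open.

\section{Model problem and its discretization}\label{sec:model}

\subsection{Weak formulation}

Let $d\ge2$, $[d]:=\{1,\dots,d\}$, and $\Omega:=I^d$. We treat a Dirichlet
setting and a periodic setting simultaneously:
\[
 \text{(D)}\quad I=(0,1),\ V=H^1_0(\Omega);\qquad\qquad
 \text{(P)}\quad I=\R/2\mathbb Z,\ V=H^1(\Omega).
\]
Let $H:=L^2(\Omega)^{d+1}$, with inner product $(\cdot,\cdot)$, norm
$\norm{\cdot}$, and components numbered $0,\dots,d$. Put
$\hn v:=(v,\partial_1v,\dots,\partial_dv)$ and $\norm[V]{v}:=\norm{\hn v}$.
Let $a\in C^\infty(\overline\Omega;\R^{(d+1)\times(d+1)})$ act on $H$ by
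multiplication. In setting~(P), we allow the orthogonal projection onto the
constant function $(1,0,\dots,0)$ to be added to this operator. We assume that
\begin{equation}\label{eq:coercive}
 B(v,w):=(a\hn v,\hn w)\quad\text{satisfies}\quad
 B(v,v)\ge\alpha\norm[V]{v}^2,\qquad \norm[H\to H]{a}\le A,
\end{equation}
with $0<\alpha\le A$. Symmetry is not required. Given $\varphi,\psi\in H$, let
\[
 F(v):=(\varphi,\hn v),\qquad G(v):=(\hn v,\psi),
\]
and let $u\in V$ solve $B(u,v)=F(v)$ for all $v\in V$.
Problem~\eqref{eq:strong} corresponds to $\varphi=(f,0,\dots,0)$.

Fix a polynomial degree $p\ge1$ and define
\begin{equation}\label{eq:param}
\begin{aligned}
 &\text{in (D):}&&\rho(x):=x(1-x),&&m:=p+1,&&\sigma:=\alpha/(10A),\\
 &\text{in (P):}&&\rho(x):=1,&&m:=p,&&\sigma:=0.
\end{aligned}
\end{equation}
We write $\norm[C^m_\mix]{\cdot}$ for the largest supremum norm of the
derivatives $\partial^k$ with $k\in\{0,\dots,m\}^d$. The norm of $H^1_\mix$ is
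defined analogously, with $L^2$ norms and $k\in\{0,1\}^d$. Constants hidden in
$\lesssim$ and $\simeq$ depend only on $d$, $p$, $\alpha$, $A$, a bound for
$\norm[C^m_\mix]{a}$, and the grading exponent $\beta$ introduced next.

\subsection{Discrete formulations}

Let $\beta\ge1$. The mesh of level $l\in\N_0$ on $(0,1)$ has the nodes
\[
 \tfrac12(jh)^\beta\quad\text{and}\quad1-\tfrac12(jh)^\beta,
 \qquad j=0,\dots,2^l,\qquad h:=2^{-l}.
\]
In setting~(D), we assume that $\beta\ge m/\sigma$; uniform meshes for the
Dirichlet problem are treated in \S\ref{sec:uniform}. In setting~(P), we take
$\beta=1$ and extend the mesh to $I$ by reflection. Let $X_l$ be the space of
continuous piecewise polynomials of degree $p$ that vanish on $\partial I$. Then
$u_\ell$ is the Galerkin approximation of $u$ from
$X_{\ell_1}\otimes\dots\otimes X_{\ell_d}$.

As in~\cite{PZ99,Rei13}, we also use semi-discrete problems. Fix $\ell\in\N_0^d$
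and put $h_i:=2^{-\ell_i}$. For $S\subseteq[d]$, let $V_S$ be the closed
subspace of all $v\in V$ that belong to $X_{\ell_i}$ as functions of $x_i$, for
each $i\in S$. Define $M_S:H\to H$ by
\[
 M_S\varphi:=\hn u_S,\quad\text{where } u_S\in V_S,\quad
 B(u_S,v)=(\varphi,\hn v)\ \text{ for all }v\in V_S .
\]
Thus $u_\emptyset=u$ and $u_{[d]}=u_\ell$. The adjoint $M_S^*$ is the solution
operator of the dual problem, i.e., of the problem with $a^*$ in place of $a$.
For disjoint sets $J,N\subseteq[d]$, the \emph{mixed error operator} is
\[
 \delta_JM_N:=\sum_{S\subseteq J}(-1)^{|S|}M_{N\cup S}.
\]
In each direction, the difference of two consecutive discretizations is the
difference of their errors. Hence, with $J=\{i:\ell_i\ge1\}$ and
$N=[d]\setminus J$,
\begin{equation}\label{eq:link}
 \hn\Delta_\ell u=\sum_{K\subseteq J}(-1)^{|J\setminus K|}\,
 (\delta_JM_N)^{(\ell-\one_K)}\varphi .
\end{equation}
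Here the superscript indicates the levels, and $\one_K$ is the indicator vector
of $K$. We abbreviate $\one:=\one_{[d]}$ and $e_i:=\one_{\{i\}}$.

\subsection{Spaces of mixed smoothness}

Let $\Phi_\xi$, $\xi\in\R$, be the flow of the vector field $\rho\,\partial_x$.
It consists of smooth diffeomorphisms of $\overline I$. The unitary group
$U_\xi w:=(\Phi_\xi')^{1/2}\,w\circ\Phi_\xi$ on $L^2(I)$ has the skew-adjoint
generator $D:=\rho\,\partial_x+\rho'/2$. In setting~(D), the substitution
$x=e^y/(1+e^y)$ makes $D$ unitarily equivalent to $\partial_y$ on $L^2(\R)$.
The operator $1+D$ is normal, and its inverse has norm at most one. Let $H^+$ be
the space of all $w$ for which
\begin{equation}\label{eq:plus}
 \norm[+]{w}:=\norm[L^2(I)]{(1+D)^m\rho^{-\sigma}w}
 \simeq\sum_{k=0}^m\norm[L^2(I)]{\rho^{k-\sigma}w^{(k)}}
\end{equation}
is finite. The equivalence follows from the Leibniz rule, and $C_c^\infty(I)$ is
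dense in $H^+$.

Let $\Lambda\ge1$ be the self-adjoint operator in $L^2(I)$ with domain $H^+$ and
$\norm[L^2(I)]{\Lambda w}=\norm[+]{w}$. By duality and normality,
$\norm[L^2(I)]{\Lambda^{-1}w}=\norm[L^2(I)]{(1+D)^{-m}\rho^\sigma w}$.
A subscript $i$ means that a univariate operator acts in the variable $x_i$, on
every component. For $t\in\{-1,0,1\}^d$, we put, in multi-index notation,
\[
 \norm[t]{\varphi}:=\norm{\Lambda_1^{t_1}\cdots\Lambda_d^{t_d}\varphi}
 =\norm{(1+D)^{mt}\rho^{-\sigma t}\varphi},
\]
and we denote the corresponding Hilbert space by $H^t$. Since $\sigma<1/2$,
\begin{equation}\label{eq:smoothdata}
 \norm[\one]{\varphi}\lesssim\norm[C^m_\mix]{\varphi}.
\end{equation}
In setting~(D), no boundary condition on $\varphi$ is needed for this bound.

For a bounded operator $X$ on $H$, let $\norm[s\to t]{X}\in[0,\infty]$ be the
best constant in
\[
 |(X\varphi,\psi)|\le C\,\norm[s]{\varphi}\,\norm[-t]{\psi}
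 \qquad\text{for all }\varphi,\psi\in H^{\one}.
\]
Inserting spectral projections of the commuting operators $\Lambda_i$ between
$X$ and $Y$ and passing to the limit shows that
\begin{equation}\label{eq:submult}
 \norm[s\to t]{XY}\le\norm[q\to t]{X}\,\norm[s\to q]{Y}.
\end{equation}
If $\norm[\pm e_i\to\pm e_i]{X}<\infty$, then
$\Lambda_i^{\pm1}X\Lambda_i^{\mp1}$ defines a bounded operator on $H$.

\section{Product estimates for mixed Galerkin errors}\label{sec:product}

\noindent
We can now state the estimate on which all later results rest.

\begin{theorem}\label{thm:main}
Let $J,N\subseteq[d]$ be disjoint. Let $s,t\in\{-1,0,1\}^d$ satisfy
\[
 s_i=t_i=0\ \text{ for }i\in N,\qquad
 s_i\ge0\ge t_i\ \text{ for }i\in J,\qquad
 s_i=t_i\ \text{ for all other }i .
\]
Then, in both settings and for all $\ell\in\N_0^d$,
\begin{equation}\label{eq:main}
 \norm[s\to t]{\delta_JM_N}\lesssim\prod_{i\in J}h_i^{\,p(s_i-t_i)} .
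\end{equation}
\end{theorem}

\begin{remark}
In a direction $i\in J$, smoothness of the primal data {\rm(}$s_i=1${\rm)} yields
a factor $h_i^p$, and smoothness of the dual data {\rm(}$t_i=-1${\rm)} yields
another one. No relation between $h_1,\dots,h_d$ is required. The directions
outside $J\cup N$ do not occur in~\eqref{eq:link}, but the induction needs them.
\end{remark}

The proof uses four lemmas. The first concerns univariate interpolation on the
mesh of level $l$, with $h=2^{-l}$. Let $\II$ be Lagrange interpolation at the
Gauss--Lobatto points of each element. Let $\II^0$ be the same operator with the
values on $\partial I$ replaced by zero. Define
\[
 Q^0w:=w-\II^0w,\qquad Q^1w:=(W-\II W)',
\]
where $W$ is an elementwise antiderivative of $w$. Let $P$ be the
$L^2$-orthogonal projection onto the discontinuous piecewise polynomials of
degree $p-1$.

\begin{lemma}\label{lem:interp}
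For $w\in H^+$, there holds
\begin{equation}\label{eq:interp1}
 \norm[L^2(I)]{Q^0w}+\norm[L^2(I)]{Q^1w}\lesssim h^p\norm[+]{w}.
\end{equation}
In setting~{\rm(D)}, moreover,
\begin{equation}\label{eq:interp2}
 \norm[L^2(I)]{Q^0w}+\norm[L^2(I)]{PQ^1w}\lesssim h^{p+1}\norm[+]{w}.
\end{equation}
\end{lemma}

\begin{proof}
\step{1}
Let $T$ be an element that does not touch $\partial I$. On $T$, the operator
$Q^0$ annihilates polynomials of degree $p$, and $Q^1$ annihilates those of
degree $p-1$. If $w$ has degree $p$, then $Q^1w$ is a multiple of the Legendre
polynomial of degree $p$, by the choice of nodes, and hence $PQ^1w=0$. The
Bramble--Hilbert lemma bounds the left-hand sides of~\eqref{eq:interp1}
and~\eqref{eq:interp2}, restricted to $T$, by $C|T|^k\norm[L^2(T)]{w^{(k)}}$
with $k=p$ and $k=p+1$, respectively. This settles setting~(P). In setting~(D),
$\rho$ varies on $T$ by a bounded factor, and $|T|\lesssim h\rho^{1-1/\beta}$.
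Since $k/\beta\le\sigma$, we have $|T|^k\lesssim h^k\rho^{k-\sigma}$.

\step{2}
Let $T$ be one of the two end elements in setting~(D). The nodes used by $\II^0$
have distance $\gtrsim|T|$ from $\partial I$. By scaling,
\[
 \norm[L^2(T)]{Q^0w}+\norm[L^2(T)]{Q^1w}
 \lesssim\norm[L^2(T)]{w}+\norm[L^2(T)]{\rho w'}
 \lesssim|T|^\sigma\norm[+]{w},
\]
and $|T|^\sigma\le h^{\beta\sigma}\le h^{p+1}$. Summing over the elements and
using~\eqref{eq:plus} proves both bounds.
\end{proof}

Let $\Pi_i$ apply $Q^1_i$ to the $i$-th component of a vector field and $Q^0_i$
to all other components, on the mesh of level $\ell_i$. Suppose that
$i\notin S$, $v\in V_S$, and $\hn v\in H^{e_i}$. Then $\hn v$ is locally $H^1$
in $x_i$, with values in $L^2$ of the other variables. Evaluation at interior
nodes therefore commutes with $\partial_j$ for $j\ne i$, and it preserves the
boundary conditions and the discreteness in the other variables. Consequently,
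\begin{equation}\label{eq:commute}
 \II_i^0v\in V_{S\cup\{i\}}\qquad\text{and}\qquad
 \hn(v-\II^0_iv)=\Pi_i\hn v .
\end{equation}
The operator $Z_i:=\Pi_i\Lambda_i^{-1}$ is bounded on $H$ and commutes with
$\Lambda_j$ for $j\ne i$. By~\eqref{eq:interp1},
\begin{equation}\label{eq:Z}
 \norm[r\to r]{Z_i}+\norm[r\to r]{Z_i^*}\lesssim h_i^p
 \qquad\text{whenever }r_i=0 .
\end{equation}

The second lemma is a regularity result for the semi-discrete problems. Its
proof combines two classical devices: conjugation by weights~\cite{CT73} and
commutators with the generator of a group~\cite{ABG96}.

\begin{lemma}\label{lem:reg}
Let $t\in\{-1,0,1\}^d$. Then $\norm[t\to t]{a}\lesssim1$. If $t$ vanishes on
$N\subseteq[d]$, then also $\norm[t\to t]{M_N}\lesssim1$.
\end{lemma}

\begin{proof}
We consider only those $\xi\in\R^d$ with $\xi_i=0$ whenever $t_i=0$, and we let
$U_\xi$ act by $U_{\xi_i}$ in the variable $x_i$.

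\step{1}
Let $Y$ be a bounded operator on $H$ such that $Y(\xi):=U_\xi YU_{-\xi}$ is
smooth near $\xi=0$ in the operator norm. Its derivatives
$Y^{(k)}:=\partial_\xi^kY(0)$ have the same property. If $t_i\ne0$, then $Y$
preserves the domain of $D_i$, and $D_iY-YD_i=Y^{(e_i)}$. With
$R_i:=(1+D_i)^{-1}$, this gives
\[
 (1+D_i)YR_i=Y+Y^{(e_i)}R_i,\qquad R_iY(1+D_i)=Y-R_iY^{(e_i)} .
\]
All $R_j$ are contractions that commute with each other and with $U_\xi$.
Applying these identities $m$ times in each direction with $t_i\neq0$, we obtain
\begin{equation}\label{eq:comm}
 \norm[H\to H]{(1+D)^{mt}\,Y\,(1+D)^{-mt}}
 \lesssim\max_{0\le k_i\le m|t_i|}\norm[H\to H]{Y^{(k)}} .
\end{equation}
The operator $a$ commutes with $\rho^{\sigma t}$, and $a(\xi)$ is multiplication
by $a\circ\Phi_\xi$. The additional projection in setting~(P) is invariant under
$U_\xi$. Thus~\eqref{eq:comm} proves the first claim.

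\step{2}
For $\eta\in(0,1)$, let $w:=\prod_i(\rho(x_i)+\eta)^{\sigma t_i}$. This function
is smooth and positive on $\overline\Omega$ and independent of $x_i$ for
$i\in N$. Hence multiplication by $w$ is an automorphism of $V_N$. Define
$\hn^\pm:V_N\to H$ by
\[
 \hn^\pm v:=w^{\mp1}\hn(w^{\pm1}v)=\hn v\pm bv,\qquad
 b:=(0,b_1,\dots,b_d),\quad
 b_i:=\frac{\sigma t_i\,\rho'(x_i)}{\rho(x_i)+\eta}.
\]
In setting~(P), $b=0$. In setting~(D), $|b_i|\le\sigma/\min\{x_i,1-x_i\}$, so
Hardy's inequality gives $\norm{bv}\le2\sigma\norm[V]{v}$. By~\eqref{eq:coercive}
and~\eqref{eq:param},
\begin{equation}\label{eq:coercive2}
 (a\hn^+v,\hn^-v)\ge\big(\alpha-4A\sigma(1+\sigma)\big)\norm[V]{v}^2
 \ge\tfrac\alpha2\norm[V]{v}^2 .
\end{equation}
In the equation for $M_N(w\varphi)$, write the solution as $w\tilde u$ and the
test function as $w^{-1}\tilde v$. This shows that
\[
 Y:=w^{-1}M_Nw=\hn^+\,\mathcal B^{-1}\,(\hn^-)^*,\qquad
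 \mathcal B:=(\hn^-)^*a\,\hn^+:V_N\to V_N' .
\]
By~\eqref{eq:coercive2}, the norm of $\mathcal B^{-1}$ is at most $2/\alpha$.

\step{3}
Since $\xi$ vanishes on $N$, the operator $U_\xi$ is also an automorphism of
$V_N$. Therefore $Y(\xi)$ is given by the same formula as $Y$, with $a$ and
$\hn^\pm$ replaced by $a(\xi)$ and $\hn^\pm(\xi):=U_\xi\hn^\pm U_{-\xi}$.
Conjugation by $U_\xi$ turns $\partial_i$ into
$\kappa^{-1}(\partial_i-\kappa'/(2\kappa))$, where
$\kappa:=\Phi'_{\xi_i}(x_i)$, and it turns $b_i$ into $b_i\circ\Phi_{\xi_i}$.
So $\hn^\pm(\xi):V_N\to H$ is smooth in $\xi$. The $k$-th derivative of
$b_i\circ\Phi_{\xi_i}$ at $\xi_i=0$ is $(\rho\,\partial_i)^kb_i$, which is
bounded by $C_k/\rho(x_i)$ uniformly in $\eta$. By Hardy's inequality, the
derivatives of $\hn^\pm(\xi)$ at $\xi=0$ are bounded uniformly in $\eta$ and
$\ell$. Differentiating the inverse of $\mathcal B(\xi)$, we conclude that
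$Y(\xi)$ is smooth near zero and that the right-hand side of~\eqref{eq:comm} is
$\lesssim1$.

For $\varphi,\psi\in C_c^\infty(\Omega)^{d+1}$, it follows that
\[
 |(M_N\varphi,\psi)|=|(Yw^{-1}\varphi,w\psi)|
 \lesssim\norm{(1+D)^{mt}w^{-1}\varphi}\,\norm{(1+D)^{-mt}w\psi}.
\]
As $\eta\to0$, the right-hand side tends to
$\norm[t]{\varphi}\norm[-t]{\psi}$. The second claim follows by density.
\end{proof}

The third lemma is the operator form of~\eqref{eq:goal} for a single direction.

\begin{lemma}\label{lem:factor}
Let $i\notin S\subseteq[d]$. Put $M:=M_S$, $E:=M_S-M_{S\cup\{i\}}$, and
\[
 X^+:=a\,Z_i\,(\Lambda_iM\Lambda_i^{-1}),\qquad
 X^-:=(\Lambda_i^{-1}M\Lambda_i)\,Z_i^*\,a .
\]
These operators are bounded on $H$, and
\begin{equation}\label{eq:factor}
 E\Lambda_i^{-1}=EX^+,\qquad \Lambda_i^{-1}E=X^-E,\qquad
 \Lambda_i^{-1}E\Lambda_i^{-1}=X^-EX^+ .
\end{equation}
\end{lemma}

\begin{proof}
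Boundedness follows from Lemma~\ref{lem:reg} and~\eqref{eq:Z}. Let
$\varphi\in H^{e_i}$ and $M\varphi=\hn u_S$. The data $\varphi$ and $a\hn u_S$
induce the same functional on $V_S\supseteq V_{S\cup\{i\}}$, so
$E\varphi=Ea\hn u_S$. Both Galerkin methods reproduce every
$v\in V_{S\cup\{i\}}$, so $Ea\hn v=0$ for such $v$. By Lemma~\ref{lem:reg},
$\hn u_S\in H^{e_i}$, and~\eqref{eq:commute} allows the choice $v=\II_i^0u_S$.
Hence
\[
 E\varphi=Ea\hn(u_S-\II_i^0u_S)=Ea\,\Pi_iM\varphi .
\]
This is the first identity. The second is the adjoint of the first identity for
the dual problem, and the third follows from the other two.
\end{proof}

The last lemma shows that bounds of the form~\eqref{eq:main} are preserved under
composition. Fix $J\subseteq[d]$ and $r\in\{-1,0,1\}^{[d]\setminus J}$. For a
family $X=(X_S)_{S\subseteq J}$ of bounded operators on $H$ and for
$K\subseteq J$, let $\delta_KX:=\sum_{S\subseteq K}(-1)^{|S|}X_S$. We call $X$
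\emph{$r$-regular} if
\[
 \norm[s\to t]{\delta_KX}\lesssim\prod_{j\in K}h_j^{\,p(s_j-t_j)}
\]
for every $K\subseteq J$ and all $s,t\in\{-1,0,1\}^d$ with $s=t=r$ outside $J$,
$s=t$ on $J\setminus K$, and $s\ge0\ge t$ on $K$.

\begin{lemma}\label{lem:algebra}
If $X$ and $Y$ are $r$-regular, then so is $XY:=(X_SY_S)_{S\subseteq J}$.
\end{lemma}

\begin{proof}
M\"obius inversion gives $X_S=\sum_{K\subseteq S}(-1)^{|K|}\delta_KX$, and
likewise for $Y$ and $XY$. Multiplying out and comparing coefficients yields
\[
 \delta_K(XY)=\sum_{K_1\cup K_2=K}(-1)^{|K_1\cap K_2|}\,
 (\delta_{K_1}X)(\delta_{K_2}Y).
\]
For each term, apply~\eqref{eq:submult} with
\[
 q_j:=\begin{cases}
 t_j&\text{if }j\in K_2\setminus K_1,\\
 0&\text{if }j\in K_1\cap K_2,\\
 s_j&\text{otherwise}.
 \end{cases}
\]
The pair $(s,q)$ is admissible for $\delta_{K_2}Y$, and $(q,t)$ is admissible
for $\delta_{K_1}X$. In each direction $j\in K$, the two bounds together
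contribute $h_j^{p(s_j-q_j)}h_j^{p(q_j-t_j)}=h_j^{p(s_j-t_j)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|J|$, for all $N$, $s$, $t$ at once. The case $J=\emptyset$
is Lemma~\ref{lem:reg}. Otherwise, pick $i\in J$ and put
$J':=J\setminus\{i\}$. Define $r$ on $[d]\setminus J'$ by $r_i:=0$ and by
$r_j:=s_j=t_j$ for $j\notin J$. All families below are indexed by
$S\subseteq J'$.

\step{1}
By the induction hypothesis, the families $(M_{N\cup S})$ and
$(M_{N\cup\{i\}\cup S})$ are $r$-regular. Hence so is their difference
$E_S:=M_{N\cup S}-M_{N\cup\{i\}\cup S}$. Direction $i$ is not discretized in
$M_{N\cup S}$. The induction hypothesis therefore also shows that this family is
$(r\pm e_i)$-regular. Equivalently, the two families
$(\Lambda_i^{\pm1}M_{N\cup S}\Lambda_i^{\mp1})$ are $r$-regular.

\step{2}
The constant families $a$, $h_i^{-p}Z_i$, and $h_i^{-p}Z_i^*$ are $r$-regular by
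Lemma~\ref{lem:reg} and~\eqref{eq:Z}, since all their differences with
$K\neq\emptyset$ vanish. Let $X_S^\pm$ be the operators of
Lemma~\ref{lem:factor} for the set $N\cup S$. By Step~1 and
Lemma~\ref{lem:algebra}, the families $(h_i^{-p}X^\pm_S)$ are $r$-regular.
Recall that $s_i\in\{0,1\}$ and $t_i\in\{-1,0\}$. By~\eqref{eq:factor} and
Lemma~\ref{lem:algebra}, the family
\[
 \big(h_i^{-p(s_i-t_i)}\,\Lambda_i^{t_i}E_S\Lambda_i^{-s_i}\big)_{S\subseteq J'}
\]
is $r$-regular. Since $\delta_{J'}E=\delta_JM_N$, the defining bound with $K=J'$
is~\eqref{eq:main}.
\end{proof}

\section{The combination technique and multi-index Monte Carlo}\label{sec:appl}

\subsection{Graded meshes and periodic problems}

The combined solution $u_n^{\rm c}$ involves $O(n^{d-1}2^n)$ unknowns in total.
By~\eqref{eq:smoothdata}, the following theorem applies to all smooth data.

\begin{theorem}\label{thm:graded}
Let $\varphi,\psi\in H^{\one}$, $\ell\in\N_0^d$, and $n\ge1$.

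{\rm(i)} In both settings, there holds
\begin{align*}
 \norm[V]{\Delta_\ell u}&\lesssim2^{-p|\ell|}\norm[\one]{\varphi},&
 \norm[V]{u-u_n^{\rm c}}&\lesssim n^{d-1}2^{-pn}\norm[\one]{\varphi},\\
 |G(\Delta_\ell u)|&\lesssim2^{-2p|\ell|}\norm[\one]{\varphi}\norm[\one]{\psi},&
 |G(u-u_n^{\rm c})|&\lesssim n^{d-1}2^{-2pn}\norm[\one]{\varphi}\norm[\one]{\psi}.
\end{align*}

{\rm(ii)} In setting~{\rm(D)} with a diagonal matrix $a$, there also holds
\begin{align*}
 \norm[L^2]{\Delta_\ell u}&\lesssim2^{-(p+1)|\ell|}\norm[\one]{\varphi},&
 \norm[L^2]{u-u_n^{\rm c}}&\lesssim n^{d-1}2^{-(p+1)n}\norm[\one]{\varphi},\\
 \norm[V]{\Delta_\ell u}&\lesssim2^{-(p+1)|\ell|+\max_i\ell_i}\norm[\one]{\varphi},&
 \norm[V]{u-u_n^{\rm c}}&\lesssim2^{-pn}\norm[\one]{\varphi}.
\end{align*}
\end{theorem}

Part~(ii) needs an additional ingredient, namely that Galerkin solutions are
superclose to interpolants. Arguments of this type for the combination technique
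go back to~\cite{Pfl97,PZ99}.

\begin{proof}
\step{1}
The bounds on $\Delta_\ell u$ in~(i) follow from~\eqref{eq:link} and
Theorem~\ref{thm:main}, with $s=\one_J$ and with $t=0$ or $t=-\one_J$. In
particular, $\sum_\ell\Delta_\ell u$ converges absolutely in $V$. Its partial
sum over $\{0,\dots,k\}^d$ is $u_{(k,\dots,k)}$, which tends to $u$ by C\'ea's
lemma. Hence $u-u_n^{\rm c}=\sum_{|\ell|>n}\Delta_\ell u$. For $k\geq1$, we have
\[
 \sum_{|\ell|=k}1\lesssim k^{d-1},\qquad
 \sum_{|\ell|=k}2^{\max_i\ell_i}\le d\sum_{j=0}^k2^j(k-j+1)^{d-2}\lesssim2^k .
\]
So every bound on $u-u_n^{\rm c}$ follows from the bound on $\Delta_\ell u$ next
to it. It remains to estimate $\Delta_\ell u$ in~(ii).

\step{2}
Fix $N\subseteq[d]$ and let $J:=[d]\setminus N$. For $L\subseteq J$, write
$\II^0_L$, $Q^0_L$, $\Pi_L$ for the products of the corresponding operators over
$i\in L$, and put $t(L):=\one_{J\setminus L}$. By Lemma~\ref{lem:reg}
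and~\eqref{eq:commute}, the function
\[
 w_L:=\sum_{S\subseteq L}(-1)^{|S|}\,\II^0_{L\setminus S}\,u_{N\cup S}
 \in V_{N\cup L}
\]
is well defined, and $\hn w_L\in H^{t(L)}$. Since $Q_i^0+\II_i^0$ is the
identity,
\begin{equation}\label{eq:split}
 \sum_{S\subseteq L}(-1)^{|S|}u_{N\cup S}
 =\sum_{K\subseteq L}Q^0_{L\setminus K}\,w_K .
\end{equation}
If $L\ne\emptyset$, the left-hand side is $B$-orthogonal to $V_{N\cup L}$,
because $B(u_{N\cup S},v)=F(v)$ for all $S\subseteq L$ and $v\in V_{N\cup L}$.
Therefore,
\begin{equation}\label{eq:recursion}
 \hn w_L=-\sum_{K\subsetneq L}M_{N\cup L}\,a\,\Pi_{L\setminus K}\hn w_K .
\end{equation}

\step{3}
Fix $K\subsetneq L$. Let $\mathbf P$ apply $P_i$ to the $i$-th component for each
$i\in L\setminus K$ and leave the other components unchanged. This orthogonal
projection fixes $\hn v$ for all $v\in V_{N\cup L}$, so
$M_{N\cup L}=M_{N\cup L}\mathbf P$. We claim that
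\begin{equation}\label{eq:super}
 \norm[t(L)]{\mathbf Pa\,\Pi_{L\setminus K}\chi}
 \lesssim\Big(\prod_{j\in L\setminus K}h_j^{p+1}\Big)\norm[t(K)]{\chi}.
\end{equation}
Since $a$ is diagonal, we can argue componentwise. On a component
$i\notin L\setminus K$, only factors $Q^0_j$ occur, and~\eqref{eq:interp2}
applies. On a component $i\in L\setminus K$, the factors $Q_j^0$ with $j\neq i$
are treated in the same way. Let $\bar a_{ii}$ be the elementwise mean of
$a_{ii}$ with respect to $x_i$. The remaining operator is
\[
 P_i\,a_{ii}\,Q_i^1=\bar a_{ii}\,P_iQ_i^1+P_i\,(a_{ii}-\bar a_{ii})\,Q_i^1 .
\]
The norm of $H^{t(L)}$ contains no derivative in $x_i$, and all elements have
length $\lesssim h_i$. By~\eqref{eq:plus} and the Leibniz rule, multiplication by
$\bar a_{ii}$ and by $a_{ii}-\bar a_{ii}$ has norm $\lesssim1$ and
$\lesssim h_i$ on this space, respectively. Both terms thus contribute
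$h_i^{p+1}$, by~\eqref{eq:interp2} and~\eqref{eq:interp1}. This
proves~\eqref{eq:super}.

\step{4}
Lemma~\ref{lem:reg}, \eqref{eq:recursion}, \eqref{eq:super}, and induction on
$|L|$ give
\[
 \norm[t(L)]{\hn w_L}\lesssim\Big(\prod_{j\in L}h_j^{p+1}\Big)\norm[\one]{\varphi}.
\]
Insert this into~\eqref{eq:split} with $L=J$. By~\eqref{eq:interp2}, the $L^2$
norm of the left-hand side is
$\lesssim\prod_{j\in J}h_j^{p+1}\norm[\one]{\varphi}$. Each component of
$\Pi_{J\setminus K}$ contains at most one factor $Q^1$, so the bound in $V$ is
larger by at most $\max_jh_j^{-1}$. Now~\eqref{eq:link} completes the proof.
\end{proof}

\subsection{Uniform meshes}\label{sec:uniform}

In this subsection, $\Omega=(0,1)^d$, $V=H_0^1(\Omega)$, $p=1$, and $\beta=1$.
We consider $B(v,w)=\int_\Omega\mathsf A\nabla v\cdot\nabla w\,dx$, where
$\mathsf A\in C^\infty(\overline\Omega;\R^{d\times d})$ is uniformly positive
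definite and
\begin{equation}\label{eq:reflect}
 \mathsf A_{ij}(x)=0\quad\text{if }i\ne j\text{ and }
 \big(x_i\in\{0,1\}\text{ or }x_j\in\{0,1\}\big).
\end{equation}
Every scalar or diagonal coefficient satisfies~\eqref{eq:reflect}. For $F\in V'$
and $0\le\tau\le1$, put
\[
 |F|_\tau^2:=\sum_{k\in\N^d}\frac{(k_1\cdots k_d)^{2\tau}}{k_1^2+\dots+k_d^2}\,F_k^2,
 \qquad F_k:=F\Big(\prod_i\sin(\pi k_ix_i)\Big).
\]
Then $|\cdot|_0$ is equivalent to the norm of $V'$. The constants below depend
only on $d$, the ellipticity of $\mathsf A$, $\norm[C^1_\mix]{\mathsf A}$, and,
in~\eqref{eq:data}, on $\tau$.

\begin{theorem}\label{thm:uniform}
For all $\tau,\tau'\in[0,1]$ and $\ell\in\N_0^d$, there holds
\begin{equation}\label{eq:uniform}
 \norm[V]{\Delta_\ell u}\lesssim2^{-\tau|\ell|}\,|F|_\tau,\qquad
 |G(\Delta_\ell u)|\lesssim2^{-(\tau+\tau')|\ell|}\,|F|_\tau\,|G|_{\tau'} .
\end{equation}
Moreover, $|F|_1\lesssim\norm[H^1_\mix]{\nabla u}$. If $F(v)=\int_\Omega fv\,dx$,
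then
\begin{equation}\label{eq:data}
 |F|_\tau\lesssim\norm[C^1_\mix]{f}\qquad\text{for all }\tau<\tfrac12+\tfrac1d .
\end{equation}
The same bounds hold for $G$, with the dual solution in place of $u$.
\end{theorem}

\begin{proof}
\step{1}
Extend $\mathsf A$ to the torus $(\R/2\mathbb Z)^d$ such that
$\mathsf A(\mathsf Rx)=\mathsf R\mathsf A(x)\mathsf R$ for each coordinate
reflection $\mathsf R$. Diagonal entries are extended evenly. For $i\ne j$, the
entry $\mathsf A_{ij}$ is odd in $x_i$ and $x_j$ and even in the other
variables. By~\eqref{eq:reflect}, no jumps arise, and the weak derivatives
$\partial^k\mathsf A$, $k\in\{0,1\}^d$, are bounded on the torus. Convolution
with a smooth nonnegative kernel that is even in each variable preserves these
bounds, the ellipticity, and the symmetry. The mollified coefficients converge
uniformly, and each $u_\ell$ depends continuously on the coefficient. To
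prove~\eqref{eq:uniform}, we may therefore assume that the extension is smooth.

Let $a$ be the sum of $\operatorname{diag}(0,\mathsf A)$ and the projection
allowed in setting~(P). By Poincar\'e's inequality, \eqref{eq:coercive} holds on
the torus. Let $w\in H_0^1((0,1)^d)$ solve $-\Delta w=F$, extend $w$ oddly in
each variable, and put $\varphi:=(0,\nabla w)$. Define $\psi$ from $G$ in the
same way. By Parseval's identity, $\norm{\varphi}\simeq|F|_0$ and
$\norm[\one]{\varphi}\simeq|F|_1$, and likewise for $\psi$.

\step{2}
By symmetry and uniqueness, the periodic Galerkin solutions with data $\varphi$
are odd in each variable. The projection vanishes on such functions, so their
restrictions to $(0,1)^d$ are the solutions $u_\ell$ of the Dirichlet problem.
Apply~\eqref{eq:link} and Theorem~\ref{thm:main} with $s=\tau\one_J$ and
$t=-\tau'\one_J$. This gives the second bound in~\eqref{eq:uniform} for
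$\tau,\tau'\in\{0,1\}$. The norms $|\cdot|_\tau$ are weighted $\ell^2$ norms, so
interpolation in $F$ and then in $G$ gives it for all $\tau,\tau'\in[0,1]$. The
first bound is the case $\tau'=0$.

\step{3}
Let $\nabla u\in H^1_\mix$ and extend $u$ oddly. Then $\partial_iu$ is even in
$x_i$. For $j\ne i$, it is odd in $x_j$ and vanishes on the faces
$x_j\in\{0,1\}$. Hence $\nabla u$ and $\mathsf A\nabla u$ belong to $H^1_\mix$ on
the torus. The field $\nabla w$ is the orthogonal projection of
$\mathsf A\nabla u$ onto gradients. This projection is a bounded Fourier
multiplier, whence $|F|_1\lesssim\norm[H^1_\mix]{\nabla u}$.

Finally, one integration by parts in each variable shows that
$|F_k|\lesssim(k_1\cdots k_d)^{-1}\norm[C^1_\mix]{f}$. Since
$k_1^2+\dots+k_d^2\ge(k_1\cdots k_d)^{2/d}$, estimate~\eqref{eq:data} follows
from the convergence of $\sum_{j\ge1}j^{2\tau-2-2/d}$.
\end{proof}

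Summation as in the proof of Theorem~\ref{thm:graded} turns~\eqref{eq:uniform}
into error bounds for $u_n^{\rm c}$. The next result is a quantitative form of
the lack of mixed regularity observed in~\cite{DS10}. It shows that the
threshold in~\eqref{eq:data} is sharp for the energy norm. In particular, the
grading in Theorem~\ref{thm:graded} cannot be omitted if $d\ge3$.

\begin{proposition}\label{prop:sharp}
Let $\mathsf A$ be the identity and $f=1$. Then
$\norm[V]{u-u_n^{\rm c}}\gtrsim2^{-(1/2+1/d)n}$ for all large $n$.
\end{proposition}

\begin{proof}
Let $h:=2^{-\lfloor n/d\rfloor-1}$. Fix $0\le\chi\in C_c^\infty(\frac14,\frac34)$
with $\chi\ne0$, and put $\omega(x):=\prod_i\chi''(x_i/h)$. If $|\ell|\le n$, then
$\ell_i\le\lfloor n/d\rfloor$ for some $i$, and $u_\ell$ is affine in $x_i$ on
$(0,h)$. Hence $\int_\Omega u_n^{\rm c}\,\omega\,dx=0$. One integration by parts
gives
\[
 \Big|\int_\Omega u\,\omega\,dx\Big|\lesssim h^{1+d/2}\,\norm[V]{u-u_n^{\rm c}} .
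\]
Let $\theta$ solve $\theta_t=\theta_{xx}$ on $(0,1)$ with zero boundary values and
$\theta(0,\cdot)=1$. Then $u(x)=\int_0^\infty\prod_i\theta(t,x_i)\,dt$, and
$\theta_t\le0$ by the maximum principle. For $x\le1/2$ and small $t$, the method
of images yields
\[
 -\theta_t(t,x)=(4\pi)^{-1/2}\,x\,t^{-3/2}e^{-x^2/(4t)}+O(e^{-c/t})
 \quad\text{with some }c>0 .
\]
So $-\theta_t\gtrsim h^{-2}$ on $[h^2,2h^2]\times[h/4,3h/4]$ for small $h$, and
\[
 \Big|\int_\Omega u\,\omega\,dx\Big|
 =h^{2d}\int_0^\infty\Big(\int_0^1-\theta_t(t,x)\,\chi(x/h)\,dx\Big)^ddt
 \gtrsim h^{d+2}.
\]
Thus $\norm[V]{u-u_n^{\rm c}}\gtrsim h^{1+d/2}$.
\end{proof}

\subsection{Random coefficients}

Let the coefficient depend measurably on a random parameter $y$, with constants
of ellipticity and smoothness that are uniform in $y$. An example is
$\mathsf A=(c_0+\sum_{j\ge1}y_jc_j)\,\mathrm{Id}$ with $|y_j|\le1$,
$\sum_j\norm[L^\infty]{c_j}<\inf c_0$, and smooth functions $c_j$ whose sum
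converges absolutely in every $C^k(\overline\Omega)$. Let $F$ and $G$ have fixed
smooth densities. The multi-index Monte Carlo estimator~\cite{HNT16} of
$\mathbb E[G(u)]$ is
\[
 \mathcal A:=\sum_{|\ell|\le n}\frac1{N_\ell}\sum_{j=1}^{N_\ell}
 G\big(\Delta_\ell u(y^{(\ell,j)})\big),
\]
with independent samples $y^{(\ell,j)}$. The preceding theorems supply the bias
and variance bounds that are assumed in~\cite{HNT16}. We include the short
complexity argument, which is standard.

\begin{corollary}\label{cor:mimc}
Let $r=2p$ in the situation of Theorem~\ref{thm:graded}, and let $0<r<1+2/d$ in
the situation of Theorem~\ref{thm:uniform}. Suppose that one sample of
$G(\Delta_\ell u)$ costs $O(2^{\gamma|\ell|})$ operations, where $0<\gamma<2r$.
Then, for every $\varepsilon\in(0,1)$, there are $n$ and $N_\ell$ such that
$\mathcal A$ has root mean square error $O(\varepsilon)$ and costs
$O(\varepsilon^{-2})$ operations.
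\end{corollary}

\begin{proof}
We have $|G(\Delta_\ell u(y))|\le C2^{-r|\ell|}$ uniformly in $y$. Let $n\ge1$ be
minimal with $n^{d-1}2^{-rn}\le\varepsilon$. Then the bias is $O(\varepsilon)$.
Fix $\lambda\in(\gamma,2r)$ and put
$N_\ell:=\lceil\varepsilon^{-2}2^{-\lambda|\ell|}\rceil$. The variance is at most
$C^2\varepsilon^2\sum_\ell2^{(\lambda-2r)|\ell|}=O(\varepsilon^2)$. The cost is
bounded by a multiple of
$\varepsilon^{-2}\sum_\ell2^{(\gamma-\lambda)|\ell|}+n^{d-1}2^{\gamma n}$, which
is $O(\varepsilon^{-2})$ because $\gamma<2r$.
\end{proof}

On graded meshes, even dense Gaussian elimination ($\gamma=3$) meets the
condition on $\gamma$, for all $d$ and $p$. On uniform meshes, every $\gamma\le2$
is admissible for all $d$.

\section{Concluding remarks}\label{sec:remarks}

\noindent
We have proved product decay of mixed differences of Galerkin solutions for
elliptic problems with variable coefficients in any dimension, both in the
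energy norm and for linear quantities of interest. Beyond the primal--dual
identity~\eqref{eq:goal}, the induction needs only two facts: a univariate
interpolation estimate, and regularity of the semi-discrete problems in the
directions that are not discretized.

The results have the following limitations. The constants depend on $d$, and all
integrals are assumed to be evaluated exactly. The sufficient grading
$\beta\ge10(p+1)A/\alpha$ has not been optimized. The $L^2$ estimate of order
$p+1$ is proved only for diagonal coefficients on graded meshes. On uniform
meshes, we do not know whether~\eqref{eq:reflect} can be dropped, and we have
not proved a lower bound that matches the order $1+2/d$ for quantities of
interest.

\end{document}
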